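\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[all,cmtip]{xy}

\newtheorem{theointro}{Theorem}
\newtheorem{corointro}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
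\newcommand{\bX}{\mathbf{X}}
\newcommand{\ab}{\mathrm{ab}}

\title[Small points over Northcott fields]
{Small points in abelian extensions of fields with the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field and $\Lambda/k$ an infinite Galois extension.
We construct an algebraic extension $F/k$ with the Northcott property such that
the multiplicative group and every non-zero abelian variety over $F$ have
non-torsion points of arbitrarily small canonical height over $F\Lambda$.
Taking $\Lambda/k$ multiquadratic gives a negative answer to two questions of
R.~Grizzard, P.~Habegger and L.~Pottmeyer \cite{GHP}, for the multiplicative
group and for all elliptic curves. We also construct a field whose finite
extensions all have the Bogomolov property, but over which there are numbers of
degree two and arbitrarily small positive height.
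\end{abstract}

\keywords{Northcott property, Bogomolov property, canonical height, abelian extension}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Qbar$ be an algebraic closure of $\Q$ and $h$ the absolute logarithmic
Weil height. For a field $F\subseteq\Qbar$, write $F^{\ab}$ for its maximal
abelian extension and $F^{(d)}$ for the compositum of its extensions of degree
at most $d$.

Following \cite{BZ}, we say that $F$ has the Northcott property (N) if each of
its subsets of bounded height is finite. Let $\Gcal$ be either $\Gm$ or an
abelian variety over $F$. Its canonical height is $h$ in the first case, and
the N\'eron--Tate height $\hat h$ of a symmetric ample line bundle in the
second. We say that $F$ has the Bogomolov property (B,$\Gcal$) if this height
has a positive lower bound on the non-torsion points of $\Gcal(F)$.

Let $K$ be a number field. F.~Amoroso and U.~Zannier \cite{AZ}, extending the
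theorem of F.~Amoroso and R.~Dvornicich \cite{AD} for $K=\Q$, proved that
$K^{\ab}$ has property (B,$\Gm$). M.~Baker and J.~Silverman \cite{BS} proved the
same for abelian varieties. E.~Bombieri and U.~Zannier \cite{BZ} showed that
$K^{(d)}$ has property (B,$\Gm$) and that $K^{(2)}$ even has property (N).
R.~Grizzard, P.~Habegger and L.~Pottmeyer asked whether the lower bounds persist
when $K$ is replaced by a field of infinite degree with few small points.

\begin{question}[{\cite[Question 4.4]{GHP}}]
Let $\Gcal$ be $\Gm$ or an elliptic curve over a number field $k$. Let $F/k$ be
an algebraic extension all of whose finite extensions have property
\textup{(B,$\Gcal$)}.
\begin{enumerate}
\item Does $F^{(d)}$ have property \textup{(B,$\Gcal$)} for every $d$?
\item Does $F^{\ab}$ have property \textup{(B,$\Gcal$)}, provided that every
finite extension of $F$ contains only finitely many roots of unity?
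\end{enumerate}
\end{question}

We show that both answers are negative, for every $k$ and every $\Gcal$, even
under the stronger assumption that $F$ has property (N). This follows from a
statement about arbitrary curves. By a \emph{curve} we mean a smooth,
projective, geometrically irreducible curve, and we put $h(\infty):=0$.

\begin{theointro}\label{thmain}
Let $k$ be a number field and $\Lambda/k$ an infinite Galois extension. There is
an algebraic extension $F/k$ with property \textup{(N)} such that, for every
curve $C$ over $F$ and every non-constant $t\in F(C)$, the set
\[\big\{h(t(P))\ \big|\ P\in C(F\Lambda)\big\}\]
is dense in $[0,+\infty)$.
\end{theointro}

The fields involved are arranged as follows:
\[\xymatrix@-3ex{
 & F\Lambda & \\
 F \ar@{-}[ur] & & \Lambda \ar@{-}[ul] \\
 & k \ar@{-}[ul]^{\text{(N)}} \ar@{-}[ur]_{\text{Galois}} &
}\]

The closest earlier results concern other ways of enlarging a field with
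property (N). M.~Widmer \cite{Widmer} showed that (N) need not pass to the
compositum of two fields (see also the introduction of \cite{Kala}).
A.~Fehm \cite[Proposition 1.1]{Fehm} constructed a field with property (N) whose
Galois closure over $\Q$ fails (B,$\Gm$). In Theorem~\ref{thmain} the field
$\Lambda$ is prescribed. It may be abelian over $k$, and it may itself have
property (N). Moreover, a single $F$ serves for all the groups $\Gcal$:

\begin{corointro}\label{corsmall}
Let $F$ be as in Theorem~\ref{thmain}, and let $\Gcal$ be $\Gm$ or a non-zero
abelian variety over $F$. Then $F\Lambda$ does not have property
\textup{(B,$\Gcal$)}.
\end{corointro}

\begin{proof}
For $\Gm$, take the coordinate function on $\mathbb{P}^1$. Let $\Gcal$ be an
abelian variety. By Bertini's theorem, it contains a curve $C_0$ over $F$ passing
through $0$. Fix a non-constant $t_0\in F(C_0)$. Heights attached to ample
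divisors are comparable (\cite[Theorem B.3.2]{HS}), so there is $c\geq1$ with
\[c^{-1}h(t_0(Q))-c\leq\hat h(Q)\leq c\,h(t_0(Q))+c\qquad(Q\in C_0(\Qbar)).\]
Let $r\geq1$ be an integer. The scheme $[r]^{-1}C_0$ is \'etale over $C_0$. Its
connected component $C$ through $0$ is smooth and has a rational point, hence is
geometrically irreducible. Theorem~\ref{thmain}, applied to $t_0\circ[r]$, gives
$P\in C(F\Lambda)$ with $c^2<h(t_0(rP))<c^2+1$. Then
$0<\hat h(P)\leq(c^3+2c)/r^2$, and $r$ is arbitrary.
\end{proof}

\begin{corointro}\label{corGHP}
Every number field $k$ has an algebraic extension $F$ with the following
properties, for $\Gcal=\Gm$ and for every non-zero abelian variety $\Gcal$ over
$k$. Each finite extension of $F$ has property \textup{(B,$\Gcal$)} and contains
only finitely many roots of unity. None of the fields $F^{\ab}$ and $F^{(d)}$,
$d\geq2$, has property \textup{(B,$\Gcal$)}.
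\end{corointro}

\begin{proof}
Take $\Lambda=k^{(2)}$ in Theorem~\ref{thmain}. Property (N) passes to finite
extensions (\cite[Theorem 2.1]{DZ}). Hence, over a finite extension of $F$, the
group $\Gcal$ has only finitely many points of bounded canonical height. This
gives the first assertion. The second follows from Corollary~\ref{corsmall},
since $F\Lambda\subseteq F^{(2)}\subseteq F^{\ab}\cap F^{(d)}$.
\end{proof}

Over a field with property (N), only finitely many numbers have bounded height
and bounded degree. The small points above therefore have unbounded degree over
$F$. Under the weaker hypothesis of the Question, they can already appear in
degree two:

\begin{theointro}\label{thquad}
There is a field $F\subseteq\Qbar$ such that every finite extension of $F$ has
only finitely many elements of height at most $1/11$, and such that for every
$\varepsilon>0$ some $x\in\Qbar$ satisfies $[F(x):F]\leq2$ and
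$0<h(x)<\varepsilon$.
\end{theointro}

Both constructions use radicals $x=\gamma^{1/N}$ that are totally ramified at a
prime of size exponential in $N$. Congruences between conjugates at that prime,
together with the product formula, force every element of bounded height in a
field generated by such radicals to be the value of one of finitely many
rational functions. This step is in the spirit of Silverman's discriminant
inequality \cite{Sil84}, on which Widmer's criterion for (N) rests. That
inequality does not suffice here, since our fields do contain new elements of
bounded height. We then show that each radical on which an element depends
contributes a fixed amount to its height. If a Galois group permutes the radicals
transitively, a non-constant invariant depends on all of them, so its height is
large. This leads to the following statement about number fields, from which
Theorem~\ref{thmain} follows by iteration.

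\begin{theointro}\label{thfinite}
Let $K$ be a number field and let $G\in K[X,Y]$ be absolutely irreducible and
monic of degree $m\geq1$ in $Y$. Let $H\geq4$, $T\geq0$ and $\varepsilon>0$ be
real numbers, and let $L/K$ be a finite Galois extension with
\[[L:K]>m\,(T+\log2).\]
Then there is a finite extension $K'/K$ such that:
\begin{enumerate}
\item every element of $K'$ of height at most $T$ lies in $K$;
\item there are $x,y\in K'L$ with $G(x,y)=0$ and $|h(x)-H|<\varepsilon$.
\end{enumerate}
\end{theointro}

In \S\ref{secprelim} we fix notation and introduce the systems of radicals.
Theorem~\ref{thfinite} is proved in \S\ref{secfinite}, Theorem~\ref{thmain} in
\S\ref{secmain} and Theorem~\ref{thquad} in \S\ref{secquad}.

\section{Preliminaries}\label{secprelim}

\subsection{General notation}

All number fields lie in $\Qbar$. We write $\mu_N$ for the group of $N$-th roots
of unity, $\Nm\pp$ for the absolute norm of a prime ideal $\pp$, and
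$\log^+u:=\log\max\{1,u\}$. A vector of polynomials is \emph{primitive} if it is
non-zero and its components have no non-constant common factor. Its degree in a
variable is the largest degree of a component in that variable.

\subsection{Places and heights}

For a place $w$ of a number field $E$, let $|\cdot|_w$ be the absolute value
extending one of the usual absolute values of $\Q$, and put
$\nu_w:=[E_w:\Q_w]/[E:\Q]$. Put $\kappa_w:=1$ if $w$ is archimedean and
$\kappa_w:=0$ otherwise. Thus $\sum_w\nu_w\kappa_w=1$, and the product formula
reads $\sum_w\nu_w\log|\alpha|_w=0$ for $\alpha\in E^*$.

For a non-zero vector $\bc$ over $E$, let $\|\bc\|_w$ be the largest absolute
value of a coordinate, and put
\[h(\bc):=\sum_w\nu_w\log\|\bc\|_w\geq0.\]
The norm and the height of a polynomial are those of its vector of coefficients.
The height of a number $\alpha$ is $h((1,\alpha))$. We use Northcott's theorem
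and the following standard facts (see \cite[Chapter 1]{BG}).

\begin{itemize}
\item[(H1)] The height is invariant under conjugation, and
\[h(\alpha\beta)\leq h(\alpha)+h(\beta),\quad
h(\alpha+\beta)\leq h(\alpha)+h(\beta)+\log2,\quad h(\alpha^j)=|j|\,h(\alpha).\]
In particular, a fixed rational expression in numbers of bounded height has
bounded height.
\item[(H2)] If $a\in\Qbar[Z]$ has degree $s$ and roots $\alpha_1,\dots,\alpha_s$,
then $|h(a)-\sum_ih(\alpha_i)|\leq s\log2$.
\end{itemize}

\subsection{Radical systems}

Let $L$ be a number field and $n\geq0$ an integer. In what follows, $N$ tends to
infinity through some infinite set of positive integers. The symbols $O(\cdot)$
and $o(\cdot)$ refer to this limit, and \emph{fixed} means independent of $N$.
The field $L$ and the integer $n$ are fixed. We write $\bX=(X_1,\dots,X_n)$.

\begin{defi}\label{defsystem}
A \emph{radical system} over $L$ is the choice, for each $N$, of a point
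$\bx=(x_1,\dots,x_n)$ with $\gamma_i:=x_i^N\in L^*$ and of prime ideals
$\pp_1,\dots,\pp_n$ of $L$, such that for $N$ large:
\begin{itemize}
\item[(R1)] $h(x_i)=O(1)$;
\item[(R2)] the residue characteristic of $\pp_i$ is at least $\exp(c_0N)$, for a
fixed $c_0>0$;
\item[(R3)] $\ord_{\pp_i}\gamma_i=1$, and $\ord_{\pp_i}\gamma_j=0$ for $j\neq i$.
\end{itemize}
Let $H>0$ be fixed. The system is \emph{$H$-balanced} if moreover:
\begin{itemize}
\item[(R4)] $(\gamma_i)=\pp_i\qq_i^{-1}$, where the $2n$ prime ideals
$\pp_i,\qq_i$ are distinct, lie above rational primes that split completely in
$L$, and have norms $\exp(HN[L:\Q]+O(1))$;
\item[(R5)] $\log|\gamma_i|_w=O(1)$ at every archimedean place $w$ of $L$.
\end{itemize}
\end{defi}

Conditions (R4) and (R5) imply (R1)--(R3), and they give
\begin{equation}\label{eqhx}
h(x_i)=H+O(1/N).
\end{equation}

\begin{lemm}\label{lemexist}
Let $L/K$ be a Galois extension of number fields with group $\Gamma$, and let
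$H>0$. For every large $N$ one can choose $\gamma\in L^*$ so that the family
$(\tau\gamma)_{\tau\in\Gamma}$ satisfies \textup{(R4)} and \textup{(R5)}.
\end{lemm}

\begin{proof}
Put $Q:=\exp(HN[L:\Q])$. By Chebotarev's theorem, for $N$ large the interval
$[Q,2Q]$ contains two distinct primes $p$ and $q$ that split completely in the
Hilbert class field of $L$. Choose primes $\pp\mid p$ and $\qq\mid q$ of $L$.
They are principal, and their images under $\Gamma$ are pairwise distinct. Let
$\gamma$ generate $\pp\qq^{-1}$. The absolute value of its norm lies in
$[1/2,2]$. By Dirichlet's unit theorem, (R5) holds once $\gamma$ has been
multiplied by a suitable unit.
\end{proof}

\begin{lemm}\label{lemdegree}
Let $\bx$ be a radical system over $L$, and put $E_i:=L(x_1,\dots,x_i)$.
\begin{enumerate}
\item For $N$ large, $\pp_i$ is unramified in $E_{i-1}$ and $[E_i:E_{i-1}]=N$.
If the system is balanced, $\qq_i$ is also unramified in $E_{i-1}$.
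\item A fixed non-zero element of $L(\bX)$ is defined and non-zero at $\bx$ for
$N$ large.
\end{enumerate}
\end{lemm}

\begin{proof}
For $N$ large, the numbers $N,\gamma_1,\dots,\gamma_{i-1}$ are units at $\pp_i$
(and at $\qq_i$ in the balanced case). So these primes are unramified in
$E_{i-1}$, and $X^N-\gamma_i$ is an Eisenstein polynomial at any prime of
$E_{i-1}$ above $\pp_i$. This proves (1). It follows that no non-zero polynomial
over $L$ with all partial degrees less than $N$ vanishes at $\bx$, which
gives (2).
\end{proof}

\section{Proof of Theorem \ref{thfinite}}\label{secfinite}

We begin in \S\ref{ssmetric} with two inequalities. The first is used in
\S\ref{ssbounded} to describe the elements of bounded height of $L(\bx)$. The
second is used in \S\ref{sslower} to bound their heights from below. A Galois
descent completes the proof in \S\ref{ssdescent}.

\subsection{Metric inequalities}\label{ssmetric}

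\begin{lemm}\label{lemdet}
Let $E/L$ be an extension of number fields and $\pp$ a prime of $L$ unramified in
$E$. Let $x^N=\gamma\in L$ with $\ord_\pp\gamma=1$, and put
$\delta:=\log\Nm\pp/(N[L:\Q])$. Let $\beta\in E(x)$ and $d\geq1$ be such that the
$2d$ numbers
\[1,x,\dots,x^{d-1},\ \beta,\beta x,\dots,\beta x^{d-1}\]
are linearly independent over $E$. Then
\[d\,\delta\leq2\,h(\beta)+2\log(2d).\]
\end{lemm}

\begin{proof}
By linear independence, there are $2d$ embeddings of $E(x)$ over $E$, sending
$(x,\beta)$ to $(\zeta_ix,\beta_i)$ with $\zeta_i\in\mu_N$, such that
\[\Delta:=\det\big(1,\zeta_i,\dots,\zeta_i^{d-1},\,
\beta_i,\beta_i\zeta_i,\dots,\beta_i\zeta_i^{d-1}\big)_{1\leq i\leq2d}\neq0.\]
At every place $w$ of $E(x,\mu_N)$ we have
\begin{equation}\label{eqtrivial}
|\Delta|_w\leq\big((2d)!\big)^{\kappa_w}\prod_i\max\{1,|\beta_i|_w\}.
\end{equation}
We claim that, for $w\mid\pp$,
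\begin{equation}\label{eqgain}
|\Delta|_w\leq|x|_w^{d^2}\prod_i\max\{1,|\beta_i|_w\}.
\end{equation}
Write $\beta=\sum_{j<N}b_jx^j$ with $b_j\in E$. Since $|E^*|_w=|\gamma|_w^{\Z}$,
the non-zero terms of this sum have distinct absolute values. Hence
$|\beta_i|_w=|\beta|_w=\max_j|b_jx^j|_w$ for all $i$.

Suppose first that $|\beta|_w\leq1$. Then $|b_j|_w<|\gamma|_w^{-1}$, and so
$|b_j|_w\leq1$. It follows that
\[x^{d(d-1)}\Delta=\det\big(g_l(\zeta_ix)\big)_{1\leq i,l\leq 2d}\]
for polynomials $g_1,\dots,g_{2d}$ with $w$-integral coefficients. The polynomial
$\det(g_l(Z_i))$ is the product of $\prod_{i<i'}(Z_i-Z_{i'})$ and a polynomial
with $w$-integral coefficients. Therefore
$|x^{d(d-1)}\Delta|_w\leq|x|_w^{d(2d-1)}$, which is \eqref{eqgain}. If
$|\beta|_w>1$, divide the $i$-th row by $\beta_i$, exchange the two blocks of
columns, and apply the same argument to $\beta^{-1}$. This proves the claim.

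We have $\sum_{w\mid\pp}\nu_w\log|x|_w=-\delta$. The product formula for
$\Delta$, with \eqref{eqtrivial} and \eqref{eqgain}, now gives
$0\leq-d^2\delta+2d\,h(\beta)+2d\log(2d)$.
\end{proof}

\begin{lemm}\label{lemmean}
Let $w$ be a place of a number field containing $\mu_N$, and let $a$ be a
non-zero polynomial of degree at most $d$ over that field. There is a set
$S\subseteq\mu_N$ with at most $d$ elements such that $a$ does not vanish on
$\mu_N\setminus S$ and
\[\sum_{\zeta\in\mu_N\setminus S}\log\frac{\|a\|_w}{|a(\zeta)|_w}
\leq\kappa_w\big(Nd\log8+d^2\log2\big)+d\log^+|N^{-1}|_w.\]
\end{lemm}

\begin{proof}
Extend $|\cdot|_w$ to $\Qbar$ and write $a=a_e\prod_{l=1}^e(Z-\rho_l)$, with
$e\leq d$. Expanding the product gives
\[\|a\|_w\leq2^{d\kappa_w}|a_e|_w\prod_l\max\{1,|\rho_l|_w\}.\]
Let $\zeta_l$ be an element of $\mu_N$ nearest to $\rho_l$, and put
$S:=\{\zeta_1,\dots,\zeta_e\}$. For every $\zeta\in\mu_N$,
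\begin{equation}\label{eqnearest}
\frac{|\zeta-\rho_l|_w}{\max\{1,|\rho_l|_w\}}\geq4^{-\kappa_w}|\zeta-\zeta_l|_w.
\end{equation}
Indeed, if $|\rho_l|_w\leq2^{\kappa_w}$, this follows from
$|\zeta-\zeta_l|_w\leq2^{\kappa_w}|\zeta-\rho_l|_w$. Otherwise the left side is
at least $2^{-\kappa_w}$ and the right side is at most $2^{-\kappa_w}$. For
$\zeta\notin S$ we obtain
\[\log\frac{\|a\|_w}{|a(\zeta)|_w}\leq\kappa_w\,d\log8-\sum_l\log|\zeta-\zeta_l|_w.\]
Finally, $\prod_{\zeta\neq\zeta_l}|\zeta-\zeta_l|_w=|N|_w$, and each factor is at
most $2^{\kappa_w}$. Hence
\[-\sum_{\zeta\notin S}\log|\zeta-\zeta_l|_w\leq\log^+|N^{-1}|_w+\kappa_w\,d\log2,\]
and the lemma follows by summation.
\end{proof}

\subsection{Elements of bounded height}\label{ssbounded}

\begin{prop}\label{propstructure}
Let $\bx$ be a radical system over $L$ and let $T\geq0$ be fixed. There is a
fixed finite set $\mathcal{F}\subset L(\bX)$ such that, for $N$ large, every
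$\beta\in L(\bx)$ with $h(\beta)\leq T$ equals $f(\bx)$ for some
$f\in\mathcal{F}$.
\end{prop}

\begin{proof}
We argue by induction on $n$. The case $n=0$ is Northcott's theorem. Let
$n\geq1$, and put $E:=E_{n-1}$ and $x:=x_n$. Fix an integer $d\geq1$ with
\[d\,c_0/[L:\Q]>2T+2\log(2d).\]
Let $N\geq d$ be large. By Lemmas~\ref{lemdegree} and~\ref{lemdet}, the linear
system
\begin{equation}\label{eqsystem}
\sum_{j<d}a_j\,\sigma(x)^j=\sigma(\beta)\sum_{j<d}b_j\,\sigma(x)^j,
\end{equation}
where $\sigma$ runs through the embeddings of $E(x)$ over $E$, has a non-zero
solution $(a_j,b_j)$. The row space of this system is stable under
$\Gal(\Qbar/E)$, so its reduced row echelon form has entries in $E$. By Cramer's
rule, the non-zero entries are, up to sign, quotients of minors of order at most
$2d$ of the matrix of \eqref{eqsystem}. By (H1) and (R1), the system therefore has
a non-zero solution in $E^{2d}$ whose coordinates have height at most a fixed
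number $T'$.

Since $[E(x):E]=N\geq d$, this solution satisfies $\sum_jb_jx^j\neq0$, and
\[\beta=\Big(\sum_ja_jx^j\Big)\Big/\Big(\sum_jb_jx^j\Big).\]
By the induction hypothesis, applied with $T'$, the $a_j$ and $b_j$ are values at
$(x_1,\dots,x_{n-1})$ of rational functions from a fixed finite set. This leaves
finitely many possibilities for $f$.
\end{proof}

\begin{coro}\label{corirred}
Let $\bx$ be a radical system over $L$, and let $\Psi\in L(\bX)[Z]$ be a fixed
irreducible polynomial. For $N$ large, $\Psi(\bx,Z)$ has the same degree as
$\Psi$ and is irreducible over $L(\bx)$.
\end{coro}

\begin{proof}
By Lemma~\ref{lemdegree}(2), we may assume $\Psi$ monic. Suppose that
$\Psi(\bx,Z)$ is a product of two monic polynomials of positive degree over
$L(\bx)$. By (H1) and (H2), their coefficients have height $O(1)$. By
Proposition~\ref{propstructure}, the factors are $\Psi_1(\bx,Z)$ and
$\Psi_2(\bx,Z)$, with $\Psi_1,\Psi_2$ in a fixed finite set of monic polynomials
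of positive degree over $L(\bX)$. Each of the finitely many differences
$\Psi-\Psi_1\Psi_2$ is non-zero. By Lemma~\ref{lemdegree}(2), none of them
specializes to zero when $N$ is large.
\end{proof}

\subsection{Lower bounds for the height}\label{sslower}

\begin{prop}\label{proplower}
Let $\bx$ be an $H$-balanced radical system over $L$, and let
$\Phi\in L[\bX]^r$ be a fixed primitive vector. Then
\[h(\Phi(\bx))\geq(H-\log8)\sum_{i=1}^n\deg_{X_i}\Phi-o(1).\]
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being clear. Let $n\geq1$. Put
$\bX':=(X_1,\dots,X_{n-1})$, $\bx':=(x_1,\dots,x_{n-1})$, $x:=x_n$ and
$d:=\deg_{X_n}\Phi$. Write
\[\Phi=\sum_{j=0}^d\Phi^{(j)}(\bX')\,X_n^j,\qquad
\Phi':=(\Phi^{(0)},\dots,\Phi^{(d)}).\]
The vector $\Phi'$ is primitive and has the same degrees as $\Phi$ in
$X_1,\dots,X_{n-1}$. Put $\bc_j:=\Phi^{(j)}(\bx')$ and $\bc:=\Phi'(\bx')$. It
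suffices to prove that
\begin{equation}\label{eqstep}
h(\Phi(\bx))\geq h(\bc)+d\,(H-\log8)-o(1).
\end{equation}
As $\Phi$ is primitive, $\Phi^{(0)}\neq0$. So $\bc_0$ and $\bc_d$ are non-zero for
$N$ large. For each place $w$ of $L(\bx,\mu_N)$, put
\[M_w:=\max_{0\leq j\leq d}\|\bc_j\|_w\,|x|_w^j.\]
We compare $\sum_w\nu_w\log M_w$ with each side of \eqref{eqstep}.

\smallskip
\emph{First step.} The vectors $\Phi(\bx',\zeta x)$, $\zeta\in\mu_N$, are
conjugate over $E_{n-1}$ by Lemma~\ref{lemdegree}. Hence
\begin{equation}\label{eqaverage}
\sum_w\nu_w\log M_w-h(\Phi(\bx))
=\sum_w\frac{\nu_w}{N}\sum_{\zeta\in\mu_N}\ell_w(\zeta),
\end{equation}
where $\ell_w(\zeta):=\log M_w-\log\|\Phi(\bx',\zeta x)\|_w$.

By Gauss's lemma, the components $\Phi_1,\dots,\Phi_r$ are coprime in
$L(\bX')[X_n]$. So there are fixed $U_l\in L[\bX]$ and a fixed non-zero
$R\in L[\bX']$ with $\sum_lU_l\Phi_l=R$. Let $u_w$ be the maximum of
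$|U_l(\bx',\zeta x)|_w$ over all $l$ and $\zeta$. For $N$ large we have
$R(\bx')\neq0$, and for every $\zeta$,
\begin{equation}\label{eqcrude}
\ell_w(\zeta)\leq B_w:=\kappa_w\log r+\log^+M_w+\log^+u_w+\log^+|R(\bx')^{-1}|_w.
\end{equation}
Both $M_w$ and $u_w$ are at most $C_w\prod_i\max\{1,|x_i|_w\}^e$. Here $e$ is
fixed, and $C_w\geq1$ depends only on the place of $L$ below $w$ and equals $1$
for almost all of these places. By (R1) and (H1), $\sum_w\nu_wB_w=O(1)$.

For each $w$, choose $l$ such that $a(Z):=\Phi_l(\bx',xZ)$ has $\|a\|_w=M_w$.
Then $\ell_w(\zeta)\leq\log(\|a\|_w/|a(\zeta)|_w)$. We use Lemma~\ref{lemmean}
outside the set $S$ that it provides, and \eqref{eqcrude} on $S$. This gives
\[\sum_{\zeta\in\mu_N}\ell_w(\zeta)
\leq\kappa_w\big(Nd\log8+d^2\log2\big)+d\log^+|N^{-1}|_w+d\,B_w.\]
Since $\sum_w\nu_w\log^+|N^{-1}|_w=\log N$, equation \eqref{eqaverage} yields
\begin{equation}\label{eqfirst}
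h(\Phi(\bx))\geq\sum_w\nu_w\log M_w-d\log8-o(1).
\end{equation}

\smallskip
\emph{Second step.} Consider the inequality
\begin{equation}\label{eqlocal}
\log M_w\geq\log\|\bc\|_w+d\log^+|x|_w.
\end{equation}
At every place it holds up to an error of at most $d\,\big|\log|x|_w\big|$,
because $M_w\geq\|\bc\|_w\min\{1,|x|_w\}^d$. By (R4) and (R5), this error is
$O(1/N)$ at the archimedean places, $O(1)$ above $\pp_n$ and $\qq_n$, and zero
elsewhere.

Call $w$ \emph{bad} if $w\mid\pp_n$ and $\|\bc_0\|_w<\|\bc\|_w$, or if
$w\mid\qq_n$ and $\|\bc_d\|_w<\|\bc\|_w$. At the other places above $\pp_n$ and
$\qq_n$, inequality \eqref{eqlocal} holds with no error, as one sees from the
terms $j=0$ and $j=d$ respectively.

The coordinates of $\bc$ lie in $E_{n-1}$, which is unramified over $\Q$ at the
primes above $\pp_n$ and $\qq_n$. So at a bad place the quotient
$\|\bc\|_w/\|\bc_j\|_w$, with $j=0$ or $j=d$, is at least the residue
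characteristic. Its logarithm is thus at least $HN-O(1)$. On the other hand, for
$j\in\{0,d\}$,
\[\sum_w\nu_w\log\frac{\|\bc\|_w}{\|\bc_j\|_w}=h(\bc)-h(\bc_j)\leq h(\bc)=O(1),\]
and all the terms of this sum are non-negative. Hence the sum of the $\nu_w$ over
the bad places is $O(1/N)$. Summing \eqref{eqlocal} with its errors and using
\eqref{eqhx}, we get
\[\sum_w\nu_w\log M_w\geq h(\bc)+d\,H-O(1/N).\]
Together with \eqref{eqfirst}, this proves \eqref{eqstep}.
\end{proof}

\subsection{Proof of Theorem \ref{thfinite}}\label{ssdescent}

Put $\Gamma:=\Gal(L/K)$ and $n:=[L:K]$. We now index the variables by $\Gamma$.
Let
\[\Acal:=L[X_\tau,Y_\tau:\tau\in\Gamma]\big/\big(G(X_\tau,Y_\tau):\tau\in\Gamma\big).\]
This ring is free of rank $m^n$ over $L[\bX]$. Since $G$ is absolutely
irreducible, $\Acal$ is a domain and $L$ is algebraically closed in its field of
fractions $\Rcal$. Every element of $\Rcal$ can be written $a/b$ with $a\in\Acal$
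and $b\in L[\bX]\setminus\{0\}$. As $G$ has coefficients in $K$, the action of
$\Gamma$ on $L$ extends to $\Acal$ and $\Rcal$ by
\[\sigma(X_\tau):=X_{\sigma\tau},\qquad\sigma(Y_\tau):=Y_{\sigma\tau}.\]

\smallskip
\emph{Construction of $K'$.} For $N$ large, take $\gamma$ as in
Lemma~\ref{lemexist}, and choose $x_\tau,y_\tau\in\Qbar$ with
\[x_\tau^N=\tau\gamma,\qquad G(x_\tau,y_\tau)=0.\]
Then $\bx=(x_\tau)$ is an $H$-balanced radical system, and $h(y_\tau)=O(1)$ by
(H2). Put $\Omega:=L(\bx,\by)$. By Lemma~\ref{lemdegree}(2), a fixed $f\in\Rcal$
has a value $f(\bx,\by)\in\Omega$ for $N$ large. If $f\neq0$, this value is
non-zero for $N$ large, since $1/f$ also has a value.

Fix $\theta\in\Acal$ generating $\Rcal$ over $L(\bX)$, and put
$\theta_0:=\theta(\bx,\by)$. Apply Corollary~\ref{corirred} to the minimal
polynomial of $\theta$. For $N$ large, it shows that $\theta_0$ has degree $m^n$
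over $L(\bx)$. Hence $\Omega=L(\bx,\theta_0)$ and $[\Omega:L]=N^nm^n$. Comparing
dimensions, we see that the surjection
\[\Acal\big/\big(X_\tau^N-\tau\gamma:\tau\in\Gamma\big)\longrightarrow\Omega\]
is an isomorphism. The ideal on the left is stable under $\Gamma$. So $\Gamma$
acts on $\Omega$, compatibly with evaluation at $(\bx,\by)$. We define
$K':=\Omega^\Gamma$. Since $\Gamma$ acts faithfully on $L$, we have $K'L=\Omega$
and $K'\cap L=K$:
\[\xymatrix@-3ex{
 & \Omega & \\
 K' \ar@{-}[ur]^{\Gamma} & & L \ar@{-}[ul]_{N^nm^n} \\
 & K \ar@{-}[ul] \ar@{-}[ur]_{\Gamma} &
}\]
By \eqref{eqhx}, any of the pairs $(x_\tau,y_\tau)$ satisfies assertion (2) of
the theorem for $N$ large. It remains to prove (1).

\smallskip
\emph{Lifting to an invariant function.} Let $\beta\in K'$ with $h(\beta)\leq T$.
Write $\beta=\sum_{j<m^n}a_j\theta_0^j$ with $a_j\in L(\bx)$. Conjugating this
relation over $L(\bx)$ gives a Vandermonde system of fixed size for the $a_j$, so
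$h(a_j)=O(1)$. By Proposition~\ref{propstructure}, $\beta=f(\bx,\by)$ with $f$ in
a fixed finite subset of $\Rcal$. This subset does not depend on $\beta$, so the
conditions ``$N$ large'' below are uniform in $\beta$.

For $\sigma\in\Gamma$, the value of $\sigma f-f$ at $(\bx,\by)$ is
$\sigma\beta-\beta=0$. For $N$ large this forces $\sigma f=f$. If $f\in L$, then
$\beta\in K'\cap L=K$, as required. We assume from now on that $f\notin L$, and
derive a contradiction.

\smallskip
\emph{Degrees.} Let $\Pi\in L[\bX,Z]$ be the irreducible polynomial with
$\Pi(\bX,f)=0$. It is unique up to a factor in $L^*$, and $s:=\deg_Z\Pi\geq1$.
Since $f$ is invariant, $\sigma\Pi$ is proportional to $\Pi$ for every
$\sigma\in\Gamma$. As $\Gamma$ permutes the $X_\tau$ transitively, the degrees
$\deg_{X_\tau}\Pi$ are all equal to the same integer $d$. We have $d\geq1$,
because $f$ is transcendental over $L$.

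Let $\bX':=(X_\tau)_{\tau\neq1}$, and let $\Rcal'\subset\Rcal$ be the field
generated over $L$ by the $X_\tau$ and $Y_\tau$ with $\tau\neq1$. Since $d\geq1$,
no non-zero multiple of $\Pi$ lies in $L[\bX',Z]$. Thus $f$ is transcendental over
$L(\bX')$, and hence over $\Rcal'$. Consequently
\[[L(\bX,f):L(\bX',f)]=d,\qquad[\Rcal'(f):L(\bX',f)]=m^{n-1}.\]
We also have $[\Rcal:L(\bX,f)]=m^n/s$. The inclusion $\Rcal'(f)\subseteq\Rcal$
therefore gives $d\,m^n/s\geq m^{n-1}$, that is,
\begin{equation}\label{eqdeg}
d\geq s/m.
\end{equation}

\smallskip
\emph{Conclusion.} Let $\Phi\in L[\bX]^{s+1}$ be the vector of coefficients of
$\Pi$ as a polynomial in $Z$. It is primitive, since $\Pi$ is irreducible. By
Corollary~\ref{corirred}, for $N$ large the $s$ roots of $\Pi(\bx,Z)$ are
conjugates of $\beta$. By (H2),
\[h(\Phi(\bx))\leq s\,(T+\log2).\]
On the other hand $H-\log8\geq1$, so Proposition~\ref{proplower} and
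\eqref{eqdeg} give
\[h(\Phi(\bx))\geq n\,d-o(1)\geq s\,n/m-o(1).\]
Since $n>m\,(T+\log2)$, these two bounds are incompatible for $N$ large. This
proves Theorem~\ref{thfinite}.\qed

\section{Proof of Theorem \ref{thmain}}\label{secmain}

Consider the triples $(G,H,\varepsilon)$ in which $G\in\Qbar[X,Y]$ is irreducible
and monic of positive degree in $Y$, and $H\geq4$ and $\varepsilon>0$ are
rational. They form a countable set. Choose a sequence
$(G_j,H_j,\varepsilon_j)_{j\geq1}$ in which each of them occurs infinitely often.

We define number fields $k=K_0\subseteq K_1\subseteq\cdots$ as follows. If
$G_j\notin K_{j-1}[X,Y]$, put $K_j:=K_{j-1}$. Otherwise, since
$K_{j-1}\Lambda/K_{j-1}$ is an infinite Galois extension, it has a finite Galois
subextension $L_j$ of degree greater than $(j+\log2)\deg_YG_j$. Let $K_j$ be the
field $K'$ given by Theorem~\ref{thfinite} for the data
\[(K,G,H,T,\varepsilon,L)=(K_{j-1},G_j,H_j,j,\varepsilon_j,L_j).\]
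Put $F:=\bigcup_jK_j$.

For every $j\geq1$, the elements of $K_j$ of height at most $j$ lie in $K_{j-1}$.
So for every integer $T\geq1$, the elements of $F$ of height at most $T$ lie in
the number field $K_T$. By Northcott's theorem, $F$ has property (N).

Let $G\in F[X,Y]$ be absolutely irreducible and monic of positive degree in $Y$.
Its coefficients lie in $K_{j-1}$ for all large $j$, and
$K_jL_j\subseteq F\Lambda$ whenever $L_j$ is defined. By the choice of the
sequence, the closure of the set
\[\big\{h(x)\ \big|\ x,y\in F\Lambda,\ G(x,y)=0\big\}\]
contains $[4,+\infty)$. This remains true if finitely many pairs $(x,y)$ are
discarded.

Now let $C$ and $t$ be as in the theorem, and let $e\geq1$ be an integer. Choose
a generator $u$ of $F(C)$ over $F(t^e)$ that is integral over $F[t^e]$, and let
$G(t^e,Y)$ be its minimal polynomial. The polynomial $G$ is absolutely
irreducible because $C$ is geometrically irreducible. The map $(t^e,u)$ is
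birational over $F$ from $C$ to the locus $G=0$. Hence all but finitely many
solutions of $G=0$ in $F\Lambda$ come from points of $C(F\Lambda)$. It follows
that the closure of the set of heights $h(t(P))$, $P\in C(F\Lambda)$, contains
$[4/e,+\infty)$. As $e$ is arbitrary, the theorem is proved.\qed

\section{Proof of Theorem \ref{thquad}}\label{secquad}

Here we use a single radical, of small height. Proposition~\ref{propstructure}
still applies to it. In place of Proposition~\ref{proplower} we use the following
lemma, which adapts to rational functions the congruence used in \cite{AD} at a
ramified prime. In this section $N=10^a$, with $a\to+\infty$.

\begin{lemm}\label{lemgap}
Let $x$ be a radical system over $L$ with $n=1$, such that $x$ is a unit at all
places above $5$. Let $f\in L(X)$ be fixed and not of the form $cX^j$ with
$c\in L$ and $j\in\Z$. Then
\[h(f(x))\geq\tfrac1{10}\log\tfrac52-o(1).\]
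\end{lemm}

\begin{proof}
Write $f=X^jf_1(X^{5^b})$, where $f_1\in L(Z)\setminus L(Z^5)$ has neither a zero
nor a pole at $0$. Let $\xi$ be a primitive root of unity of order $5^{b+1}$, and
put
\[\omega:=\xi^{5^b},\qquad g(Z):=\big(f_1(\omega Z)/f_1(Z)\big)^5.\]
We have $g\neq1$. Otherwise $f_1(\omega Z)/f_1(Z)$ would be constant, equal to
its value $1$ at $0$, and $f_1$ would lie in $L(Z^5)$.

For $\zeta\in\mu_N$, put $z_\zeta:=(\zeta x)^{5^b}$. The degree of $z_\zeta$ over
$L$ is at least $N/5^b$. So for $N$ large, $g(z_\zeta)$ is defined and different
from $1$ for every $\zeta$. Also $\xi\in\mu_N$ for $N$ large, so that
$f(\zeta x)$ and $f(\xi\zeta x)$ are conjugates of $f(x)$. From
$g(z_\zeta)=\big(\xi^{-j}f(\xi\zeta x)/f(\zeta x)\big)^5$ we get
\[h(g(z_\zeta))\leq10\,h(f(x)).\]

Let $w\mid5$ be a place of $L(x,\mu_N)$. Write $f_1=c\,A/B$, with $A,B\in L[Z]$
coprime and $\|A\|_w=\|B\|_w=1$. Call the pair $(w,\zeta)$ \emph{good} if
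$A(z_\zeta)$ and $B(z_\zeta)$ are units at $w$. In that case
$f_1(\omega z_\zeta)/f_1(z_\zeta)$ is congruent to $1$ modulo $\omega-1$. Since
$|\omega-1|_w=5^{-1/4}$, the binomial formula gives $|g(z_\zeta)-1|_w\leq1/5$.
The product formula for $g(z_\zeta)-1$ now shows that
\[10\,h(f(x))+\log2\geq\log5\sum_{w:\ (w,\zeta)\text{ good}}\nu_w.\]
For a given $w$, the units $z_\zeta$ are evenly distributed among $2^a$ residue
classes, and the reduction of $AB$ vanishes on at most $2\deg f_1$ of them.
Averaging over $\zeta$, we obtain
\[10\,h(f(x))+\log2\geq(1-2^{1-a}\deg f_1)\log5.\qedhere\]
\end{proof}

The small numbers in the next proposition are roots of elements of norm one in
imaginary quadratic fields. They are of the same kind as those that show that
the field of totally real numbers, with $\sqrt{-1}$ adjoined, fails (B,$\Gm$)
(see \cite{ADZ}).

\begin{prop}\label{propquad}
Let $E$ be a number field and $\varepsilon>0$. There is $x\in\Qbar$ with
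$0<h(x)<\varepsilon$ such that $t:=x+x^{-1}$ has the same degree over $E$ as over
$\Q$, and every element of $E(t)$ of height at most $1/11$ lies in $E$.
\end{prop}

\begin{proof}
Choose an imaginary quadratic field $k_0\not\subseteq E$ and put $L:=Ek_0$. For
$N$ large, Chebotarev's theorem gives a prime $p$ between $\exp(\varepsilon N)$
and $2\exp(\varepsilon N)$ that splits completely in $L$ and in the Hilbert class
field of $k_0$. Write $p=\pi\bar\pi$ with $\pi$ an integer of $k_0$. Put
$\gamma:=\pi/\bar\pi$ and choose $x$ with $x^N=\gamma$. Then
\[h(x)=\frac{\log p}{2N}=\frac{\varepsilon}{2}+o(1),\]
and $x$ is a radical system over $L$ which is a unit above $5$.

We have $E(x)=L(x)$, of degree $2N$ over $E$. The non-trivial automorphism of
$L/E$ sends $\gamma$ to $\gamma^{-1}$, so it extends to an involution $\iota$ of
$L(x)$ with $\iota(x)=x^{-1}$. This involution fixes $E(t)$, and $x$ is at most
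quadratic over $E(t)$. Hence $[E(t):E]=N$. Moreover, $x^N+x^{-N}\in\Q$ is a monic
integer polynomial of degree $N$ in $t$, so $[\Q(t):\Q]=N$ as well.

Let $\beta\in E(t)$ be non-zero, with $h(\beta)\leq1/11$. By
Proposition~\ref{propstructure}, $\beta=f(x)$ with $f$ in a fixed finite subset of
$L(X)$. Since $\frac1{11}<\frac1{10}\log\frac52$, Lemma~\ref{lemgap} shows that,
for $N$ large, $f=cX^j$ with $c\in L^*$ and $j=O(1)$. The equality
$\iota(\beta)=\beta$ gives $x^{2j}\in L$, so $j=0$ for $N$ large. Thus $\beta$ is
an element of $L$ fixed by $\iota$, and $\beta\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thquad}]
Enumerate $\Qbar$ as $\alpha_1,\alpha_2,\dots$. Define $x_j$ and
$t_j=x_j+x_j^{-1}$ recursively, by applying Proposition~\ref{propquad} with
$\varepsilon=1/j$ to the field
\[D_j:=\Q(\alpha_1,\dots,\alpha_j,t_1,\dots,t_{j-1}).\]
Put $F:=\Q(t_1,t_2,\dots)$. Then $[F(x_j):F]\leq2$ and $0<h(x_j)<1/j$.

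A finite extension of $F$ has the form $F(\alpha_i)$. It is the union of the
number fields $F_j:=\Q(\alpha_i,t_1,\dots,t_j)$. Let $j\geq i$. Then
$F_{j-1}\subseteq D_j$, and $t_j$ has the same degree over these two fields. Hence
$F_j\cap D_j=F_{j-1}$. An element of $F_j$ of height at most $1/11$ lies in
$D_j$, and therefore in $F_{j-1}$. So all elements of $F(\alpha_i)$ of height at
most $1/11$ lie in $F_i$, and Northcott's theorem concludes the proof.
\end{proof}

\begin{rema}
The second part of the Question was proposed in \cite{GHP} as a generalization of
\cite[Problem 1.4]{ADZ}, which asks whether $F^{\ab}$ has property (B,$\Gm$) when
$F$ has bounded local degrees at some prime. We do not settle that problem.
Corollary~\ref{corGHP} shows that its local hypothesis cannot be replaced by
property (N).
\end{rema}

\end{document}
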